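\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\MT}{\mathcal{MT}}
\newcommand{\MTO}{\mathcal{MTO}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\av}{av}

\title{An elementary computation of the limit of the\\ generalized stable EHP spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"okstedt and Svane associated an inverse system of spectra to a vector bundle. Over a finite complex, they showed that its limit is a $2$-completed Thom spectrum in a range of dimensions. We give a short proof that assumes neither Lin's theorem nor the Singer construction. The necessary $\Ext$ isomorphism comes from the fact that two groups of additive polynomials are conjugate under $x+x^2$. We also shorten the computation of the limit for the universal bundle over $BO$.
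\end{abstract}

\section{Introduction}
The stable EHP spectral sequence describes the periodic part of the EHP spectral sequence. In \cite{mahowald}, Mahowald obtained it from the stunted projective spaces $P_{d,r}=\R P^{d-1}/\R P^{d-r-1}$, which exist as spectra for all $r$ by James periodicity. Its limit is given by Lin's theorem \cite{lin}: in a range growing with $d$, the homotopy limit over $r$ of the spectra $\Sigma P_{d,r}$ is the $2$-completed sphere.

In \cite{BS}, B\"okstedt and Svane extended the construction to the vector bundle classified by a map $f:X\to BO(d)$. They defined an inverse system of spectra $f^*\MT(d,r)$ and a compatible family of maps into it from the Thom spectrum $f^*MT(d)$ of a complementary bundle. Their main theorem, \cite{BS}, Theorem~4.4, states that for a finite complex $X$,
\begin{equation}\label{main}
\pi_q(f^*MT(d))^\wedge_2\to\varprojlim_r\pi_q(f^*\MT(d,r))^\wedge_2
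\end{equation}
is bijective for $q<d-1$ and surjective for $q=d-1$.

Both of their proofs take the hard step from the literature. One starts from Lin's theorem, which rests on the calculation over the finite subalgebras of the Steenrod algebra $\A$ in \cite{LDMA}. The other uses the Singer construction and its $\Ext$ groups, see \cite{singer} and \cite{AGM}. Lin's theorem has since been reproved by equivariant methods in \cite{HW} and \cite{carrick}. The shortest proof we know of is that of Nikolaus \cite{nikolaus}, which gives a more general statement at every prime. Its inputs are the Tate diagonal and an indexed version of it, a reduction theorem from \cite{NS}, and the computations of $\mathrm{THH}(\mathbb F_p)$, its Tate construction and its cyclotomic Frobenius.

The proof given here uses none of these results. Its inputs are Milnor's description of the dual of $\A$, the Adams spectral sequence of an inverse system, and textbook facts about Stiefel manifolds and characteristic classes. The idea is as follows. Let $G$ be the group under composition of additive polynomials that differ from $x$ by nilpotent coefficients, and let $K\subseteq G$ be the subgroup fixing the point $x=1$. The map of $\Ext$ groups in Lin's theorem is the restriction from the cohomology of $G$ to that of $K$. But inside the group of all invertible additive power series, $K$ is conjugate to $G$, and conjugation acts trivially on cohomology.

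The description of the dual of $\A$ by additive power series is standard, see \cite{milnor} and \cite{inoue}. The conjugating element $x+x^2$ is the value at $t=1$ of the total square $xt+x^2$, which also underlies the Singer construction. We have not found the conjugation argument in the literature.

Section \ref{systems} recalls the inverse systems and computes the homology we need. In Section \ref{algebra} we prove the $\Ext$ isomorphism, and in Section \ref{topology} we deduce that \eqref{main} is bijective for all $q<d$. The passage from a point to a finite complex is an induction on cells, as in \cite{BS}.

Section \ref{noncompact} treats the other limit determined in \cite{BS}, that of the universal bundle over $BO$. Working in homology, we identify the periodicity map with multiplication by a single class. This replaces the pairings and completions of \cite{BS}, Sections~5.1 and 5.2. We do not revisit the partial results on $BSO$. No result of \cite{BS} is assumed anywhere.

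\section{The inverse systems}\label{systems}
Section \ref{definitions} contains the definitions of \cite{BS}. In Section \ref{classes} we read off the effect of all the maps from one Euler class. Homology and cohomology have coefficients in $\Z/2$ unless others are shown, and limits of spectra are homotopy limits.

\subsection{Definition of the spectra}\label{definitions}
Let $E\to X$ be a Euclidean vector bundle of rank $n$. Let $W_r(E)$ be the bundle of orthogonal $r$-tuples $(v_1,\dots,v_r)$ of common length at most one, and let $V_r(E)$ be the subbundle of orthonormal tuples. Their fibers are $W_{n,r}$ and $V_{n,r}$. Write $M(E)$ for the Thom spectrum of $\R^n-E$ over $X$, and $M(E,r)$ for the Thom spectrum of its pullback to the pair $(W_r(E),V_r(E))$. The zero section gives a map $M(E)\to M(E,r)$.

For each $r$, fix a power $N_r$ of $2$ and a bilinear multiplication $\R^r\times\R^{N_r}\to\R^{N_r}$ with $|ax|=|a||x|$. This forces $N_r\geq r$. We require the $(r+1)$st multiplication to restrict on $\R^r$ to an orthogonal sum of copies of the $r$th. The action of $\R\oplus\R^{r-1}$ on the Clifford algebra $Cl_{r-1}$ is an example. In \cite{BS} the $N_r$ are powers of $16$; our arguments apply to any choice.

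Let $N$ be a multiple of $N_r$, and let $e_1,\dots,e_r$ be the standard basis of $\R^r$. The formula
\begin{equation*}
\rho\big((v_i)_i,x\big)=\big(\sqrt{1-|x|^2}\,v_i+e_ix\big)_i,\qquad x\in D^N,
\end{equation*}
defines a map of pairs
\begin{equation*}
(W_r(E),V_r(E))\times(D^N,S^{N-1})\to(W_r(E\oplus\R^N),V_r(E\oplus\R^N)),
\end{equation*}
and hence a periodicity map $\rho:\Sigma^NM(E,r)\to M(E\oplus\R^N,r)$. The composite of two such maps is the one for the orthogonal sum, when $S^N\wedge S^{N'}$ is identified with $S^{N+N'}$ by $(x,y)\mapsto(\sqrt{1-|y|^2}\,x,y)$.

\begin{defi}
Let $U_n\to BO(n)$ be the universal bundle. For a finite complex $X$, a map $f:X\to BO(d)$ and $E=f^*U_d$, put $f^*MT(d)=M(E)$ and
\begin{equation*}
f^*\MT(d,r)=\varinjlim_N\Sigma^{-N}M(E\oplus\R^N,r),\qquad
\widehat{f^*MT}(d)=\varprojlim_rf^*\MT(d,r).
\end{equation*}
In the universal case, put
\begin{equation*}
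\MTO(d,r)=\varinjlim_N\Sigma^{-N}M(U_{d+N},r),\qquad
\widehat{MTO}(d)=\varprojlim_r\MTO(d,r).
\end{equation*}
The direct limits are formed along $\rho$, and the inverse limits by forgetting the last vector.
\end{defi}

The zero section induces compatible maps $\varphi:f^*MT(d)\to f^*\MT(d,r)$, and these define \eqref{main}. The inclusion $E\subseteq E\oplus\R$ induces maps raising $d$ by one, which commute with $\varphi$. We put $\widehat{f^*MT}=\varinjlim_d\widehat{f^*MT}(d)$. When $X$ is a point, $f^*\MT(d,r)$ is denoted by $\V_{d,r}$.

We shall use the classical cell structure on Stiefel manifolds, see \cite{james}. For $n>r$, the space $V_{n,r}$ is obtained from $P_{n,r}$ by attaching cells of dimension greater than $2(n-r)$, and forgetting a vector restricts to the collapse map $P_{n,r}\to P_{n,r-1}$. In particular, $f^*\MT(d,r)$ and $\MTO(d,r)$ are $(d-r)$-connected.

\subsection{Relative Stiefel--Whitney classes}\label{classes}
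Let $\ell$ be the tautological line bundle over $\R P^{r-1}$ and $t=w_1(\ell)$. We use the familiar device of viewing a frame as a section over projective space, compare \cite{AD}. The rule $a\mapsto\sum a_iv_i$ is a section $\sigma$ of $\Hom(\ell,E)$ over $W_r(E)\times\R P^{r-1}$, with no zeros over $V_r(E)\times\R P^{r-1}$. Write its relative mod $2$ Euler class as
\begin{equation*}
e=\sum_{n-r<l\leq n}\omega_l\times t^{n-l},\qquad\omega_l\in H^l(W_r(E),V_r(E)).
\end{equation*}
The classes $\omega_l$ are natural in $E$. They are compatible with forgetting the last vector, as one sees by restricting to $\R P^{r-2}$. Since $w_n(\ell\otimes E)=\sum w_l(E)t^{n-l}$, the zero section pulls $\omega_l$ back to $w_l(E)$.

The next formula goes back to \cite{BDS}.

\begin{lem}\label{period}
$\rho^*\omega_{l+N}=\omega_l\times\iota$, where $\iota$ generates $H^N(D^N,S^{N-1})$.
\end{lem}

\begin{proof}
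The pullback of $\sigma$ is $\sqrt{1-|x|^2}\,\sigma\oplus\sigma_0$, where $\sigma_0$ is the section $a\mapsto ax$ of $\Hom(\ell,\R^N)$. Deforming the scalar linearly to $1$ does not change the zero set. So $\rho^*e$ is the product of the Euler classes of $\sigma$ and $\sigma_0$. The latter lies in $H^N((D^N,S^{N-1})\times\R P^{r-1})\cong\Z/2$. It is non-zero because $x\mapsto ax$ is an isometry when $|a|=1$.
\end{proof}

Let $L=\Z/2[t,t^{-1}]$, with $\Sq(t^j)=t^j(1+t)^j$. The degreewise dual $P^\vee$ of an $\A$-module $P$ is a left $\A$-module by means of the antipode. This applies in particular to homology, where an element of \emph{dimension} $j$ has degree $-j$. Thus $t^{-j}\in L$ has dimension $j$.

\begin{prop}\label{point}
Let $d\geq0$.
\begin{itemize}
\item[(i)] $H_*(\V_{d,r})$ is finite, and $\varprojlim_rH_*(\V_{d,r})\cong t^{-d}\Z/2[t]\subseteq L$ as $\A$-modules. The map $\varphi_*$ sends the generator of $H_0(S^0)$ to $1$.
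\item[(ii)] $\pi_q(\V_{d,r})_{(2)}$ is finitely generated over $\Z_{(2)}$. If $q<d$, $r\geq2$ and $d-r$ is odd, then $\pi_q(\V_{d,r})$ is a finite $2$-group.
\end{itemize}
\end{prop}

\begin{proof}
Let $n=d+N\geq2r$. We first check that $\omega_l\neq0$ in $H^l(W_{n,r},V_{n,r})$. The collapse maps of stunted projective spaces are injective on cohomology, so we may forget vectors until $l=n-r+1$. This is the lowest degree in which the fiber pair has cohomology. Hence $H^l(W_r(U_n),V_r(U_n))$ restricts injectively to the fiber. The universal class $\omega_l$ is non-zero because it maps to $w_l(U_n)$.

By the cell structure, the $\omega_l$ are therefore a basis of $H^*(W_{n,r},V_{n,r})$ in degrees up to $2(n-r)$. By Lemma \ref{period}, the system defining $\V_{d,r}$ stabilizes in cohomology in each degree. So $H^*(\V_{d,r})$ has a basis $\tilde w_l$, $d-r<l\leq d$, where $\tilde w_l$ corresponds to $\omega_{l+N}$.

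The Euler class satisfies $\Sq(e)=w(\ell\otimes\R^n)e=(1+t)^{d+N}e$, and $(1+t)^N\equiv1$ modulo $t^r$. Hence $\Sq$ fixes
\begin{equation*}
t^{-d}e=\sum_l\tilde w_l\otimes t^{-l}\in H^*(\V_{d,r})\otimes\big(t^{-d}\Z/2[t]/t^{r-d}\Z/2[t]\big).
\end{equation*}
Pairing with this invariant element is an $\A$-linear isomorphism from $H_*(\V_{d,r})$ to the second factor, compatible with varying $r$. Finally $\varphi^*\tilde w_0=w_0=1$ for $r>d$. This proves (i).

The periodicity maps are maps of finite spectra, and they are mod $2$ homology isomorphisms in a range tending to infinity. So they are $2$-local equivalences in such a range, which gives the first claim of (ii). In the second, $N$ is even and $n-r$ is odd. The cellular chain complex then shows that $\widetilde H_j(P_{n,r};\Z[\frac12])=0$ for $j<n-1$. Thus $\pi_q(\V_{d,r})[\frac12]=0$ for $q<d$.
\end{proof}

\section{The compact case}
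For an $\A$-module $P$, write
\begin{equation*}
\Ext^{s,m}(P)=\Ext_\A^{s,m}(\Z/2,P),
\end{equation*}
where $m$ refers to maps lowering degree by $m$. Tensoring a free resolution of $\Z/2$ with $P$ gives a free resolution of $P$, so
\begin{equation}\label{dual}
\Ext_\A^{s,m}(P,\Z/2)\cong\Ext^{s,m}(P^\vee).
\end{equation}
We compute $\Ext^{s,m}(L)$ in Section \ref{algebra} and prove the main theorem in Section \ref{topology}.

\subsection{The algebraic step}\label{algebra}
Let $R$ range over the finite commutative $\Z/2$-algebras. Let $\Gamma(R)$ be the group of power series
\begin{equation*}
g(x)=a_0x+a_1x^2+a_2x^4+\dotsm,\qquad a_i\in R,\quad a_0\in R^\times,
\end{equation*}
with product $(gh)(x)=h(g(x))$. It has the character $\chi(g)=a_0$, and we put $\Gamma_1=\Ker\chi$. Write $[\lambda]$ for the series $\lambda x$. We need the following subgroups, all regarded as functors of $R$:
\begin{gather*}
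G=\{g\mid g(x)-x\text{ is a polynomial with nilpotent coefficients}\},\\
G_1=G\cap\Gamma_1,\qquad K=\{g\in G\mid g(1)=1\},\qquad T=\{[\lambda]\mid\lambda-1\text{ is nilpotent}\}.
\end{gather*}
Here $G$ is closed under inverses because $g(x)-x$ is nilpotent under composition. Since $g[\lambda]=\lambda g(x)$, each coset in $G/T$ contains exactly one element of $G_1$ and exactly one element of $K$.

\begin{lem}\label{conjugate}
Let $c(x)=x+x^2$. Then $cGc^{-1}=K$ in $\Gamma$.
\end{lem}

\begin{proof}
We have $c^{-1}(x)=\sum_{j\geq0}x^{2^j}$. If $g(x)=x+\epsilon(x)$ lies in $G$, then
\begin{equation*}
c^{-1}(g(c(x)))=x+\sum_{j\geq0}\epsilon(c(x))^{2^j}.
\end{equation*}
The sum is finite and has nilpotent coefficients. It vanishes at $x=1$ because $c(1)=0$. So $cgc^{-1}\in K$.

Conversely, let $k(x)=x+\sum b_ix^{2^i}$ lie in $K$, so that $\sum b_i=0$. Then
\begin{equation*}
k(c^{-1}(x))=c^{-1}(x)+\epsilon(x),\qquad\epsilon(x)=\sum_{j\geq0}(b_0+\dots+b_j)x^{2^j},
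\end{equation*}
and $\epsilon$ is a polynomial with nilpotent coefficients. Hence $c(k(c^{-1}(x)))=x+c(\epsilon(x))$ lies in $G$.
\end{proof}

Fix $m\in\Z$. Suppose that one of the groups above, say $H$, acts from the left on a functor $Z$. Let $C^s(H,Z)$ be the group of maps $F:Z(R)^{s+1}\to R$, natural in $R$, such that
\begin{equation*}
F(hz_0,\dots,hz_s)=\chi(h)^mF(z_0,\dots,z_s)\qquad\text{for }h\in H(R).
\end{equation*}
These groups form a complex with $(\delta F)(z)=\sum_jF(\partial_jz)$, where $\partial_j$ omits the $j$th entry.

\begin{lem}\label{translate}
The inclusion $C^*(G,G/T)\subseteq C^*(K,G/T)$ induces on cohomology the map $\Ext^{*,m}(\Z/2)\to\Ext^{*,m}(L)$ given by $\Z/2\subseteq L$. Moreover, there is a chain map $F\mapsto\tilde F$ from $C^*(G,G/T)$ to $C^*(\Gamma,\Gamma)$ such that $\tilde F$ extends $F$.
\end{lem}

\begin{proof}
We use two facts from \cite{milnor}. First, the dual of $\A$ is the Hopf algebra $\A_*=\Z/2[a_1,a_2,\dots]$ of polynomial functions on $\Gamma_1$, with $a_i$ in dimension $2^i-1$. Second, $\theta(t)=\sum_i\langle\theta,a_i\rangle t^{2^i}$ for $\theta\in\A$, where $a_0=1$.

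An element $u\in G_1(R)$ is a ring map $\A_*\to R$ vanishing in high dimensions. It is thus a group-like element of $R\otimes\A$, and it acts on $R\otimes L$ by $p(t)\mapsto p(u(t))$. By Yoneda's lemma, applied to the truncations of $\A_*^{\otimes(s+1)}$, natural maps $G_1(R)^{s+1}\to R$ are the same as formal sums $F=\sum_jF_j$ with $F_j\in\A_*^{\otimes(s+1)}$ of dimension $j$. These are in turn the same as arbitrary linear forms on $\A^{\otimes(s+1)}$.

Resolve $\Z/2$ by the free modules $\A^{\otimes(s+1)}$ with the diagonal action. The differential is the sum of the maps that apply the augmentation to one factor. A linear map $\psi:\A^{\otimes(s+1)}\to L$ lowering degree by $m$ has the form $\psi=\sum_jF_jt^{j-m}$. So putting $t=1$ identifies such maps with natural functions $F$ on $G_1^{s+1}=(G/T)^{s+1}$, and the differential becomes $\delta$. Under $G/T=G_1$, left multiplication by $[\lambda]$ sends $u(x)$ to $\lambda^{-1}u(\lambda x)$, and so multiplies $a_i$ by $\lambda^{2^i-1}$. Therefore
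\begin{equation}\label{scale}
F([\lambda]z)=\sum_j\lambda^jF_j(z)=\lambda^m\,\psi(z)|_{t=\lambda}.
\end{equation}

The map $\psi$ is $\A$-linear if and only if $\psi(uz)=u\cdot\psi(z)$ for all $u\in G_1$ and $z\in G_1^{s+1}$. Both sides come from maps $\A^{\otimes(s+2)}\to L$ lowering degree by $m$, so we may compare them at $t=1$. By \eqref{scale}, the condition becomes
\begin{equation*}
F(uz)=\lambda^{-m}F([\lambda]z),\qquad\lambda=u(1).
\end{equation*}
Write $u=k[\lambda]$ and $z'=[\lambda]z$. Then $k$ runs through $K$ and $\chi(k)=\lambda^{-1}$. The condition now reads $F(kz')=\chi(k)^mF(z')$, that is, $F\in C^s(K,G/T)$.

The map $\psi$ takes values in $\Z/2$ if and only if $F=F_m$. The characters $\lambda^j$ of $T$ are distinct, so by \eqref{scale} this holds if and only if $F([\lambda]z)=\lambda^mF(z)$ for all $[\lambda]\in T$. As $G=KT$, the first claim follows.

In particular, an element $F\in C^s(G,G/T)$ is a homogeneous polynomial of dimension $m$. The equation $F(uz)=F(z)$ on $G_1$ is then an identity of polynomials, so it holds on $\Gamma_1$. Put
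\begin{equation*}
\tilde F(g_0,\dots,g_s)=F\big(g_0(x)/\chi(g_0),\dots,g_s(x)/\chi(g_s)\big).
\end{equation*}
This function is invariant under left multiplication by $\Gamma_1$, and left multiplication by $[\lambda]$ scales it by $\lambda^m$ for every unit $\lambda$. Hence $\tilde F\in C^s(\Gamma,\Gamma)$. The construction clearly commutes with $\delta$.
\end{proof}

Both remaining steps use the prism homotopy. For tuples $g=(g_0,\dots,g_s)$ and $b=(b_0,\dots,b_s)$ of group elements, and a function $F$ of $s+2$ variables, put
\begin{equation*}
(\Pi_bF)(g)=\sum_{i=0}^sF(g_0,\dots,g_i,g_ib_i,\dots,g_sb_s).
\end{equation*}
For a function $F$ of $s+1$ variables, the usual cancellation gives
\begin{equation}\label{prism}
F(g_0b_0,\dots,g_sb_s)+F(g)=(\Pi_b\delta F)(g)+\sum_j(\Pi_{\partial_jb}F)(\partial_jg).
\end{equation}

The next lemma is the standard averaging argument for diagonalizable groups, see e.g.\ \cite{jantzen}, Chapter~I.4. A similar limit over Frobenius neighbourhoods occurs in \cite{nikolaus}, Lemma~4.

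\begin{lem}\label{average}
The inclusion $C^*(G,G/T)\subseteq C^*(G,G)$ is an isomorphism on cohomology.
\end{lem}

\begin{proof}
Let $\nu$ be a power of $2$. Let $C_\nu\subseteq C^*(G,G)$ consist of the cochains that are unchanged when any variable is multiplied on the right by a $[\lambda]$ with $\lambda^\nu=1$. For $F\in C^s(G,G)$, define $\av(F)(g)$ to be the coefficient of $1$, in the monomial basis, of
\begin{equation*}
F(g_0[\lambda_0],\dots,g_s[\lambda_s])\in R[\lambda_0,\dots,\lambda_s]/(\lambda_0^\nu-1,\dots,\lambda_s^\nu-1).
\end{equation*}
A substitution $\lambda_i\mapsto\lambda\lambda_i$ with $\lambda\in R$ and $\lambda^\nu=1$ preserves this coefficient, so $\av$ is a projection onto $C_\nu$. Taking the coefficient of $1$ in \eqref{prism}, with $b_i=[\lambda_i]$, shows that $\av$ is chain homotopic to the identity. Thus $C_\nu\subseteq C^*(G,G)$ is an isomorphism on cohomology.

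Since the rings $R$ are finite, each $C^s(G,G)$ is compact in the topology of pointwise convergence, and $\delta$ is continuous. The $C_\nu$ form a decreasing sequence of closed subcomplexes with intersection $C^*(G,G/T)$. The claim follows because inverse limits of compact abelian groups are exact.
\end{proof}

We can now prove the $\Ext$ isomorphism of \cite{lin} and \cite{LDMA}, in its dual form.

\begin{thm}\label{ext}
The inclusion $\Z/2\subseteq L$ induces an isomorphism $\Ext^{s,m}(\Z/2)\to\Ext^{s,m}(L)$ for all $s$ and $m$.
\end{thm}

\begin{proof}
By Lemma \ref{conjugate}, $g\mapsto cgc^{-1}$ is an isomorphism $G\to K$, and it preserves $\chi$. Consider the composite
\begin{equation*}
C^*(G,G/T)\subseteq C^*(K,G/T)=C^*(K,K)\cong C^*(G,G).
\end{equation*}
Since $\chi(c)=1$, it takes $F$ to the cochain
\begin{equation*}
\tilde F(cg_0c^{-1},\dots,cg_sc^{-1})=\tilde F(g_0c^{-1},\dots,g_sc^{-1}).
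\end{equation*}
Apply \eqref{prism} to $\tilde F$ with all $b_i=c^{-1}$. This shows that the composite is chain homotopic to the inclusion in Lemma \ref{average}. So it is an isomorphism on cohomology, and Lemma \ref{translate} finishes the proof.
\end{proof}

\subsection{The topological step}\label{topology}
We use the following general form of the Adams spectral sequence. It is \cite{LNR}, Proposition~2.2, which builds on \cite{CMP}. The second description of the $E_2$-term comes from \eqref{dual}.

\begin{thm}\label{adams}
Let $\dotsm\to Y_{r+1}\to Y_r$ be an inverse system of spectra, each bounded below and with finite mod $2$ homology in each dimension. There is a spectral sequence
\begin{equation*}
E_2^{s,m}=\Ext_\A^{s,m}(\varinjlim_rH^*(Y_r),\Z/2)\cong\Ext^{s,m}(\varprojlim_rH_*(Y_r))
\end{equation*}
with differentials $d_k:E_k^{s,m}\to E_k^{s+k,m+k-1}$, converging strongly to $\pi_{m-s}((\varprojlim_rY_r)^\wedge_2)$.
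\end{thm}

\begin{lem}\label{range}
If a submodule $P'\subseteq P$ equals $P$ in dimensions at most $d$, then $\Ext^{s,m}(P')\to\Ext^{s,m}(P)$ is an isomorphism for $m-s<d$.
\end{lem}

\begin{proof}
The $s$th term of a minimal resolution of $\Z/2$ lies in degrees at least $s$. Hence $\Ext^{s,m}(P/P')=0$ for $m-s\leq d$, and the long exact sequence gives the claim.
\end{proof}

In the main theorem, $B(d)$ is one of $BO(d)$, $BSO(d)$ and $BSpin(d)$. We write $MT(d)$ for the Thom spectrum of $\R^d-U_d$ over $B(d)$ and $MT=\varinjlim_dMT(d)$. A subscript $X$ denotes restriction to a finite subcomplex $X\subseteq B(d)$. Such subcomplexes are cofinal among the compact subsets.

\begin{thm}\label{compact}
Let $X$ be a finite complex and $f:X\to BO(d)$. Then
\begin{equation*}
\varphi_*:\pi_q(f^*MT(d))^\wedge_2\to\varprojlim_r\pi_q(f^*\MT(d,r))^\wedge_2\cong\pi_q(\widehat{f^*MT}(d)^\wedge_2)
\end{equation*}
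is injective for all $q$ and bijective for $q<d$. For $q<d-1$, the target is also isomorphic to $\pi_q(\widehat{f^*MT}(d))$. Consequently,
\begin{align*}
\varinjlim_{X\subseteq B(d)}\pi_q(\widehat{MT}(d)_{\mid X})&\cong\pi_q(MT(d))^\wedge_2&&\text{for }q<d-1,\\
\varinjlim_d\varinjlim_{X\subseteq B(d)}\pi_q(\widehat{MT}_{\mid X})&\cong\pi_q(MT)^\wedge_2&&\text{for all }q.
\end{align*}
\end{thm}

\begin{proof}
Let $Y_r(X)$ be the cofiber of $\varphi:f^*MT(d)\to f^*\MT(d,r)$, and put $Y(X)=(\varprojlim_rY_r(X))^\wedge_2$. We claim that $\pi_q(Y(X))=0$ for $q<d$.

Suppose that $X$ is a point, and put $L_d=t^{-d}\Z/2[t]$. By Proposition \ref{point}~(i), $\varprojlim_rH_*(Y_r(pt))\cong L_d/(\Z/2)$. The composite
\begin{equation*}
\Ext^{s,m}(\Z/2)\to\Ext^{s,m}(L_d)\to\Ext^{s,m}(L)
\end{equation*}
is bijective by Theorem \ref{ext}. So the first map is always injective, and by Lemma \ref{range} it is bijective for $m-s<d$. Thus $\Ext^{s,m}(L_d/(\Z/2))=0$ for $m-s<d$. Theorem \ref{adams} now gives the claim for a point.

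Suppose that $X$ is obtained from $X'$ by attaching a $p$-cell. Trivialize $f^*U_d$ and a complement over the characteristic disk. All our maps are defined fiberwise by $O(d)$-invariant formulas, so this identifies the inverse system $Y_r(X)/Y_r(X')$ with $\Sigma^pY_r(pt)$. Homotopy limits and completion preserve cofibration sequences of spectra. We get a cofibration sequence
\begin{equation*}
Y(X')\to Y(X)\to\Sigma^pY(pt),
\end{equation*}
and the claim follows by induction, starting from the empty complex.

The same cell filtration shows that Proposition \ref{point}~(ii) holds with $f^*\MT(d,r)$ in place of $\V_{d,r}$. By its first part, $\pi_q(f^*\MT(d,r)^\wedge_2)$ is the compact group $\pi_q(f^*\MT(d,r))^\wedge_2$. So there is no $\varprojlim^1$ term, and the two descriptions of the target of $\varphi_*$ agree. By its second part, $\pi_q(f^*\MT(d,r))$ and $\pi_{q+1}(f^*\MT(d,r))$ are finite $2$-groups for a cofinal set of $r$ when $q<d-1$. In that range the completion can therefore be omitted.

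The claim now says that $\varphi_*$ is surjective for $q<d$ and injective for $q<d-1$. For arbitrary $q$, choose $d'>\max(d,q+1)$. Since $f^*MT(d')=f^*MT(d)$, the injective map $\varphi_*$ for $d'$ factors through the one for $d$. So the latter is injective too.

Finally, the groups $\pi_q(MT(d)_{\mid X})$, $\pi_q(MT(d))$ and $\pi_q(MT)$ are finitely generated. Their completions are thus obtained by tensoring with $\Z^\wedge_2$, which commutes with direct limits. This gives the last two isomorphisms.
\end{proof}

\section{The non-compact case}\label{noncompact}
We turn to $\widehat{MTO}(d)$. Here Theorem \ref{ext} is not needed. Put
\begin{equation*}
WH^*=\varprojlim_d\varinjlim_rH^*(\MTO(d,r)),
\end{equation*}
with the limits formed in each degree.

The spectrum $MTO=\varinjlim_nM(U_n)$ is a ring spectrum under direct sum, and inversion on $BO$ identifies it with $MO$. By the Thom isomorphism,
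\begin{equation*}
H_*=H_*(MTO)\cong H_*(BO)=\Z/2[v_1,v_2,\dots],
\end{equation*}
where $v_i$ comes from $H_i(BO(1))$. The homology of $M(U_n)$ embeds as the span $H(n)$ of the monomials with at most $n$ factors, see e.g.\ \cite{switzer}, Chapter~16. For $n\geq r$, the pair $(W_r(U_n),V_r(U_n))$ is equivalent to $(BO(n),BO(n-r))$. Hence the zero section induces an isomorphism of $\A$-modules
\begin{equation*}
H(n)/H(n-r)\cong H_*(M(U_n,r)).
\end{equation*}
The maps that change $r$ or $d$ commute with the zero section, so on these quotients they are induced by inclusions.

\begin{lem}\label{multiply}
For $N=N_r$, the map $\rho_*:H(n)/H(n-r)\to H(n+N)/H(n+N-r)$ is multiplication by $v_1^N$.
\end{lem}

\begin{proof}
The dual of the target is the ideal in $H^*(BO(n+N))$ generated by the $w_{l+N}$ with $n-r<l\leq n$. By Lemma \ref{period}, $\rho^*(pw_{l+N})=pw_l$ for $p\in H^*(BO)$.

By the Whitney sum formula, multiplication by $v_1$ is dual to the derivation $D$ of $H^*(BO)$ with $Dw_l=w_{l-1}$. As $N$ is a power of $2$, $D^N$ is also a derivation. Thus
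\begin{equation*}
D^N(pw_{l+N})=pw_l+D^N(p)w_{l+N}.
\end{equation*}
The last term vanishes on $BO(n)$ because $l+N>n$.
\end{proof}

By Thom's theorem \cite{thom}, $H^*(MO)$ is a free $\A$-module. Moreover, the primitive elements of $H_*$, those annihilated by $\A^{>0}$, form a polynomial ring $\Z/2[\xi_2,\xi_4,\xi_5,\dots]$ with one generator in each positive dimension not of the form $2^s-1$.

Let $Q\subseteq H_*$ be spanned by the monomials not divisible by $v_1^2$. Put $Q(n)=Q\cap H(n)$, and $Q(n)=0$ for $n<0$. The use of $Q$ and the idea of inverting $\xi_2$ come from \cite{BS}, Section~5.

\begin{lem}\label{split}
We have $\xi_2=v_1^2+v_2$, and there are decompositions of $\A$-modules
\begin{equation*}
H(n)=\bigoplus_{k\geq0}\xi_2^k\,Q(n-2k),\qquad H_*=\bigoplus_{k\geq0}\xi_2^k\,Q.
\end{equation*}
The module $Q^\vee$ is free. The space $Q_\A$ of primitives in $Q$ is isomorphic to $\Z/2[\xi_4,\xi_5,\dots]$ as a graded vector space.
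\end{lem}

\begin{proof}
Let $\bar u$ be the Thom class of $M(U_1)$. Then $\Sq(w_1^i\bar u)=w_1^i(1+w_1)^{i-1}\bar u$. In particular $w_1\bar u$ is fixed, so its annihilator, the span of $1,v_2,v_3,\dots$, is a submodule of $H(1)$. The span of $1$ and $v_1$ is a submodule for dimension reasons. By the Cartan formula, $Q$ is a submodule.

The formula also gives $\Sq^1_*v_1=1$, $\Sq^1_*v_2=0$ and $\Sq^2_*v_2=1$ for the transposed squares. So $v_1^2+v_2$ is primitive, and hence equals $\xi_2$. The decompositions follow by induction on $n$, because $\xi_2\equiv v_1^2$ modulo $H(1)$.

Thus $Q^\vee$ is a summand of a free module. Being bounded below, it is free. Taking primitives in the second decomposition shows that $Q_\A\cong\Z/2[\xi_2,\xi_4,\xi_5,\dots]/(\xi_2)$.
\end{proof}

\begin{thm}
$WH^*$ is isomorphic to the free $\A$-module $\bigoplus_{k\in\Z}(\xi_2^kQ)^\vee$. For $q<d$,
\begin{equation*}
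\pi_q(\widehat{MTO}(d)^\wedge_2)\cong\Hom^q_\A(WH^*,\Z/2)\cong\prod_{k\in\Z}\xi_2^k\,(Q_\A)_{q-2k}.
\end{equation*}
\end{thm}

\begin{proof}
Let $N=N_r$. We have $\xi_2^N=v_1^{2N}+v_2^N$ and $v_2^NH(n)\subseteq H(n+2N-r)$. So by Lemma \ref{multiply}, two consecutive periodicity maps compose to multiplication by $\xi_2^N$. Passing to the direct limit and using Lemma \ref{split}, we get
\begin{equation*}
H_*(\MTO(d,r))\cong\bigoplus_{k\in\Z}\xi_2^k\big(Q(d-2k)/Q(d-2k-r)\big)
\end{equation*}
as $\A$-modules, compatibly with varying $d$ and $r$.

A monomial in $Q$ with $j$ factors has dimension at least $2j-1$. So the $k$th summand lies in dimensions greater than $2(d-r-k)$, and it is zero for $2k>d$. The sum is therefore finite in each dimension. Dualizing and letting $r$ tend to infinity gives
\begin{equation*}
\varinjlim_rH^*(\MTO(d,r))\cong\bigoplus_{k\in\Z}\big(\xi_2^kQ(d-2k)\big)^\vee.
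\end{equation*}
Since $Q(j)$ equals $Q$ in dimensions at most $j$, this agrees with $\bigoplus_k(\xi_2^kQ)^\vee$ in degrees at most $d$. The description of $WH^*$ follows, and with it that of $\Hom_\A^q(WH^*,\Z/2)$.

By Lemma \ref{range} and \eqref{dual}, the spectral sequence of Theorem \ref{adams} has $E_2^{s,m}\cong\Ext_\A^{s,m}(WH^*,\Z/2)$ for $m-s<d$. These groups vanish for $s>0$ because $WH^*$ is free. Hence for $q<d$ no differential enters or leaves $E_2^{0,q}$, and this group is all of $\pi_q(\widehat{MTO}(d)^\wedge_2)$.
\end{proof}

\end{document}
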